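\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[The Maxwell system in perforated horns]{A short proof of the spectral trichotomy for the Maxwell system in perforated horns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferraresso and Marletta proved that in an exponential horn with a double-exponential hole the essential spectrum of $\cM=\curl\curl$ is $[0,+\infty)$, $[\gamma^2,+\infty)$ or empty, according to how fast the hole closes. We give a short proof, based on an explicit choice of gauge and on Faraday's law for the voltage between the two walls. The argument identifies $\sigma_e(\cM)$ with the essential spectrum of a one-dimensional Schr\"odinger operator for a larger class of perforated horns than was previously treated. It also shows that $\sigma_e(\cM)=\emptyset$ in filled horns, with no curvature assumption.
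\end{abstract}

\maketitle

\section{Introduction}

In a perfectly conducting tube whose width tends to zero at infinity, the essential spectrum of the Maxwell operator depends on the topology of the cross-section. An annular section carries a harmonic field, as in a coaxial cable, and this field may propagate at bounded frequency however thin the tube becomes. Ferraresso and Marletta \cite{FM} recently found that whether it does so depends on the rate at which the hole closes. This paper gives a short proof of their result.

For an open set $\Omega\subset\R^3$, let $\sH_0$ be the space of divergence-free fields in $L^2(\Omega)^3$. The Maxwell operator $\cM$ is the selfadjoint operator in $\sH_0$ with quadratic form
\[
\int_\Omega|\curl u|^2\,dx,\qquad u\in X_{N0}(\Omega):=H_0(\curl,\Omega)\cap\sH_0 .
\]
A number $\la$ belongs to $\sigma_e(\cM)$ when it has a singular sequence, that is, a sequence $(u_n)_n\subset\dom(\cM)$ with $\norm{u_n}\to1$, $u_n\rightharpoonup0$ and $(\cM-\la)u_n\to0$.

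Given $\delta,\rho\in C^1[1,\infty)$ with $0<\delta<\rho$ and $\rho(z)\to0$ as $z\to+\infty$, we consider the perforated horn
\begin{equation}\label{eq:perforated}
\Omega=\{(\bar x,z)\in\R^2\times\R:\ \delta(z)<|\bar x|<\rho(z),\ z>1\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{FM}}]\label{thm:trichotomy}
Let $\alpha,\gamma>0$, and take $\rho(z)=\e^{-z}$ and $\delta(z)=\e^{-z-\e^{2\gamma z^\alpha}}$ in \eqref{eq:perforated}. Then
\[
\sigma_e(\cM)=
\begin{cases}
[0,+\infty)&\text{if }0<\alpha<1,\\
[\gamma^2,+\infty)&\text{if }\alpha=1,\\
\emptyset&\text{if }\alpha>1.
\end{cases}
\]
\end{theorem}

We obtain the three cases together from a reduction to one dimension. Following \cite{FM}, set
\begin{equation}\label{eq:Mpeta}
M=\log\frac{\rho}{\delta},\qquad p=\frac{M'}{2M},\qquad
\eta=\bigg(\int_0^1(\rho'-s\rho M')^2\,\e^{-2sM}\,ds\bigg)^{1/2}.
\end{equation}
Let $D$ be the closure in $L^2(1,\infty)$ of the operator $a\mapsto a'+pa$ on $C_c^1(1,\infty)$, and let $H_V=D^*D$. When $p$ is locally Lipschitz, $H_V$ is the Friedrichs realisation of $-d^2/dz^2+V$ with $V=p^2-p'$.

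\begin{theorem}\label{thm:general}
If $\eta(z)\to0$ as $z\to+\infty$, then $\sigma_e(\cM)=\sigma_e(H_V)$ in the perforated horn \eqref{eq:perforated}.
\end{theorem}

For decreasing $C^{1,1}$ radii, the inclusion $\supseteq$ is \cite[Theorem 1.2]{FM}. Equality is stated in \cite[Theorem 1.4]{FM} under three further decay conditions, one of which involves second derivatives of the radii. These conditions are not needed here.

The difficult part of Theorem \ref{thm:trichotomy} is to exclude essential spectrum that does not come from $H_V$. In \cite{FM} this is done by bounding $\norm{\curl u}^2+\norm{\Div u}^2$ from below. The horn is mapped to a cylinder, each section is given its Hodge decomposition, and four quadratic forms with variable coefficients are compared, with the help of a density theorem and several auxiliary estimates.

We avoid these steps by using the condition $\Div u=0$ only as orthogonality to gradients. It then suffices to approximate $u$ in $H_0(\curl,\Omega)$, where test fields are dense by definition. After subtracting an explicit gradient, a test field equals a coaxial field plus a remainder of size at most $\rho\,|\curl u|$ in the mean square sense (Proposition \ref{prop:gauge}). This takes only the inequalities of Wirtinger and Cauchy--Schwarz. The amplitude of the coaxial field is the voltage between the walls, and Faraday's law shows that passing to the voltage turns $\curl$ exactly into $D$. Singular sequences can then be transferred in both directions.

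The same gauge applies to the filled horn
\begin{equation}\label{eq:filled}
\Omega=\{(\bar x,z)\in\R^2\times\R:\ |\bar x|<\rho(z),\ z>1\}.
\end{equation}
It gives \cite[Theorem 1.1]{FM} without the hypotheses of monotonicity and eventual mean convexity.

\begin{theorem}\label{thm:filled}
Let $\rho\in C^1[1,\infty)$ be positive with $\rho(z)\to0$. In the horn \eqref{eq:filled}, the space $H_0(\curl,\Omega)\cap H(\Div,\Omega)$ is compactly embedded in $L^2(\Omega)^3$. In particular, $\sigma_e(\cM)=\emptyset$.
\end{theorem}

Section \ref{sec:survey} describes earlier work and the origin of the ideas we use. Section \ref{sec:prelim} fixes notation and states the classical facts on which the proofs rest. Section \ref{sec:horns} contains the gauge estimate and the proof of Theorem \ref{thm:filled}. Theorems \ref{thm:general} and \ref{thm:trichotomy} are proved in Section \ref{sec:perforated}. No result of \cite{FM} is assumed.

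\section{A brief survey of related results}\label{sec:survey}

\subsection{The Neumann case}
Evans and Harris \cite{EH} studied the compactness of Sobolev embeddings in horn-like domains by reduction to one dimension. Davies and Simon \cite{DS} compared the Neumann Laplacian of a horn with a Schr\"odinger operator on its axis. Theorem \ref{thm:general} is a Maxwell counterpart of that comparison.

\subsection{The Maxwell case}
The closest work is \cite{FM}, whose second section surveys the field; see also \cite{PW} for closed range properties in unbounded domains. The operator $H_V$, the function $\eta$, the lifting $U$ of Section \ref{sec:perforated} and its use in proving $\sigma_e(H_V)\subseteq\sigma_e(\cM)$ all come from \cite{FM}. The voltage and the identity \eqref{eq:faraday} belong to classical transmission line theory. For the derivation of that theory from the Maxwell system in thin coaxial cables, see Imperiale and Joly \cite{IJ1,IJ2}.

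\subsection{The case of differential forms}
Lott \cite{Lott} reduced the essential spectrum of the Hodge Laplacian on finite-volume manifolds of pinched negative curvature to that of ordinary differential operators. On compact circle bundles with short fibres and an invariant metric, low eigenforms are invariant, by work of Colbois and Courtois \cite{CC} and of Jammes \cite[Section 4]{Jammes}. The first case in the proof of Proposition \ref{prop:gauge} expresses the same principle through Cartan's homotopy formula for rotations. The second case uses the homotopy operator of the Poincar\'e lemma with compact supports \cite[\S4]{BT}, with the coaxial field in place of a bump form. Separating angular modes is standard for axisymmetric domains, see e.g.\ \cite{Oh}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Function spaces and operators}
From now on $\Omega$ is one of the horns \eqref{eq:perforated}, \eqref{eq:filled}. Norms and inner products are those of $L^2$, and functions of $z$ are also regarded as functions on $\Omega$. The space $H_0(\curl,\Omega)$ is the closure of $C_c^\infty(\Omega)^3$ in the graph norm of $\curl$. We write $X_N(\Omega)=H_0(\curl,\Omega)\cap H(\Div,\Omega)$ for the subspace of fields with divergence in $L^2$, normed by $\norm u+\norm{\curl u}+\norm{\Div u}$.

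The Poincar\'e inequality in the discs $|\bar x|<\rho(z)$ gives
\begin{equation}\label{eq:poincare}
\norm{\xi/\rho}\le\norm{\nabla\xi},\qquad \xi\in H^1_0(\Omega).
\end{equation}
Hence $\nabla H^1_0(\Omega)$ is closed, and $L^2(\Omega)^3=\sH_0\oplus\nabla H^1_0(\Omega)$. Let $P$ be the orthogonal projection onto $\sH_0$. Since $\nabla H^1_0(\Omega)\subset H_0(\curl,\Omega)$,
\begin{equation}\label{eq:P}
Pu\in X_{N0}(\Omega)\quad\text{and}\quad\curl Pu=\curl u\qquad\text{for all }u\in H_0(\curl,\Omega).
\end{equation}

We use cylindrical coordinates $(r,\theta,z)$ and the orthonormal frame $\be_r,\be_\theta,\be_z$. The components of $b=\curl u$ are given by
\begin{equation}\label{eq:curl}
rb_r=\p_\theta u_z-r\p_zu_\theta,\qquad
b_\theta=\p_zu_r-\p_ru_z,\qquad
rb_z=\p_r(ru_\theta)-\p_\theta u_r.
\end{equation}

As $p$ is continuous on $[1,\infty)$, a cut-off at infinity shows that $\dom(D)$ consists of those $a\in L^2(1,\infty)\cap H^1_{\rm loc}[1,\infty)$ with $a(1)=0$ and $a'+pa\in L^2(1,\infty)$. Thus $H_V$ is the operator considered in \cite{FM}.

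\subsection{Spectral theory tools}
Besides Rellich's theorem, we use two classical results.
\begin{itemize}
\item[(A)] If $G\subset\R^3$ is a bounded Lipschitz domain, then $X_N(G)$ is compactly embedded in $L^2(G)^3$. This is the Picard--Weber--Weck theorem \cite{Weck,Weber,Picard}; see also \cite{LSW}.
\item[(B)] Let $V\in C[1,\infty)$ be real, with $V(z)\to V_\infty\in(-\infty,+\infty]$. The Friedrichs extension of $-d^2/dz^2+V$ from $C_c^\infty(1,\infty)$ has essential spectrum $[V_\infty,+\infty)$, which is to be read as $\emptyset$ if $V_\infty=+\infty$. See e.g.\ \cite[Sections XIII.4 and XIII.14]{RS}.
\end{itemize}

\begin{lemma}\label{lemma:local}
Let $g\in C[1,\infty)$ tend to zero at infinity.
\begin{itemize}
\item[(i)] If $(u_n)_n$ is bounded in $X_N(\Omega)$ and $u_n\rightharpoonup0$, then $\norm{gu_n}\to0$.
\item[(ii)] If $(Da_n)_n$ is bounded and $a_n\rightharpoonup0$ in $L^2(1,\infty)$, then $\norm{ga_n}\to0$.
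\end{itemize}
\end{lemma}

\begin{proof}
Fix $L>1$ and a smooth function $\chi(z)$ equal to $1$ for $z\le L$ and to $0$ for $z\ge L+1$. Applying (A) to $\chi u_n$ in $G=\Omega\cap\{z<L+2\}$ gives $u_n\to0$ in $L^2$ on $\{z<L\}$. Hence $\limsup_n\norm{gu_n}\le\sup_{z\ge L}|g(z)|\,\sup_n\norm{u_n}$, and (i) follows as $L\to+\infty$. In (ii) the sequence is bounded in $H^1(1,L)$, so the same argument works with Rellich's theorem in place of (A).
\end{proof}

\section{Horn-shaped domains}\label{sec:horns}

\subsection{An explicit gauge}
In the perforated horn let
\[
q(r,z)=\frac{\log(r/\delta(z))}{M(z)},
\]
so that $q=0$ on the inner wall and $q=1$ on the outer wall. In the filled horn we put $\delta=0$ and $q\equiv1$. The \emph{voltage} of $u\in C_c^\infty(\Omega)^3$ is the function $v\in C_c^\infty(1,\infty)$ given by
\[
v(z)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\delta(z)}^{\rho(z)}u_r\,dr\,d\theta .
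\]
In the perforated horn $u$ vanishes near both ends of each radial segment, so \eqref{eq:curl} gives Faraday's law
\begin{equation}\label{eq:faraday}
v'(z)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\delta(z)}^{\rho(z)}(\curl u)_\theta\,dr\,d\theta .
\end{equation}

\begin{prop}\label{prop:gauge}
Let $u\in C_c^\infty(\Omega)^3$ have voltage $v$. There exists $\varphi\in H^1_0(\Omega)$ such that $w=u-v\nabla q-\nabla\varphi$ satisfies $\norm{w/\rho}\le\norm{\curl u}$. Consequently,
\begin{equation}\label{eq:gauge}
|(u-v\nabla q,f)|\le\norm{\curl u}\,\norm{\rho f}\qquad\text{for all }f\in\sH_0 .
\end{equation}
\end{prop}

\begin{proof}
Averaging over rotations about the axis splits $u$ into two test fields. The cylindrical components of one have zero mean in $\theta$, and those of the other are independent of $\theta$. This splitting commutes with $\curl$ and is orthogonal on each circle about the axis. We shall construct $w$ of the same type as $u$, so the two types may be treated separately. Write $b=\curl u$.

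\smallskip
\noindent\textbf{Case 1: zero mean in $\theta$.} Here $v=0$. Set
\[
\varphi(r,\theta,z)=\frac1{2\pi}\int_0^{2\pi}t\,r\,u_\theta(r,\theta+t,z)\,dt .
\]
Since $ru_\theta=x_1u_2-x_2u_1$ belongs to $C_c^\infty(\Omega)$, so does $\varphi$. Moreover, $\varphi$ has zero mean, and integration by parts gives $\p_\theta\varphi=ru_\theta$. Thus $w_\theta=0$ and $\curl w=b$, and \eqref{eq:curl} yields
\[
\p_\theta w_z=rb_r,\qquad\p_\theta w_r=-rb_z .
\]
As $w_r$ and $w_z$ have zero mean, Wirtinger's inequality gives
\[
\int_0^{2\pi}|w|^2\,d\theta\le r^2\int_0^{2\pi}|b|^2\,d\theta\le\rho^2\int_0^{2\pi}|b|^2\,d\theta .
\]

\noindent\textbf{Case 2: independent of $\theta$.} Set
\[
\varphi(r,z)=(1-q)\,v-\int_r^{\rho}u_r(t,z)\,dt .
\]
This function is Lipschitz, has bounded support and vanishes on $\p\Omega$, so it belongs to $H^1_0(\Omega)$. We have $w_r=0$ and $w_\theta=u_\theta$. Suppressing the variable $z$, we find from \eqref{eq:curl} that
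\[
w_\theta=\frac1r\int_\delta^rb_z(t)\,t\,dt,\qquad
w_z=\int_r^\rho b_\theta(t)\,dt-(1-q)v'=\int_\delta^\rho k(t)\,b_\theta(t)\,dt,
\]
where $k(t)=q(r)$ for $t>r$ and $k(t)=q(r)-1$ for $t<r$. The last equality follows from \eqref{eq:faraday} in the perforated horn, and from $q\equiv1$ in the filled horn. In the perforated horn,
\[
\int_\delta^\rho k(t)^2\,\frac{dt}t=q^2(1-q)M+(1-q)^2qM=q\log\frac\rho r\le\log\frac\rho r,
\]
while in the filled horn this integral equals $\log(\rho/r)$. By Cauchy--Schwarz,
\[
|w_\theta|^2\le\frac12\int_\delta^\rho|b_z|^2\,t\,dt,\qquad
|w_z|^2\le\log\frac\rho r\,\int_\delta^\rho|b_\theta|^2\,t\,dt .
\]
Since $\int_0^\rho\frac12\,r\,dr=\int_0^\rho\log(\rho/r)\,r\,dr=\rho^2/4$, we obtain
\[
\int_\delta^\rho|w|^2\,r\,dr\le\frac{\rho^2}4\int_\delta^\rho|b|^2\,r\,dr .
\]

In both cases, dividing by $\rho^2$ and integrating in the remaining variables gives $\norm{w/\rho}\le\norm b$. Finally, every $f\in\sH_0$ is orthogonal to $\nabla\varphi$, so $(u-v\nabla q,f)=(w/\rho,\rho f)$. This proves \eqref{eq:gauge}.
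\end{proof}

\subsection{Compactness in the filled horn}
This subsection is not needed for the perforated horn.

\begin{proof}[Proof of Theorem \ref{thm:filled}]
Here $\nabla q=0$, and \eqref{eq:gauge} extends by density to all $u\in H_0(\curl,\Omega)$. Let $u_n\rightharpoonup0$ in $X_N(\Omega)$, and write $u_n=Pu_n+\nabla\xi_n$ with $\xi_n\in H^1_0(\Omega)$. Taking $f=Pu_n$ and using \eqref{eq:P} and Lemma \ref{lemma:local}(i), we get
\[
\norm{Pu_n}^2\le\norm{\curl u_n}\,\norm{\rho Pu_n}\to0 .
\]
Also $\xi_n\rightharpoonup0$ in $H^1_0(\Omega)$. Rellich's theorem on $\{z<L\}$ and \eqref{eq:poincare} on $\{z>L\}$ show that $\norm{\xi_n}\to0$. Therefore $\norm{\nabla\xi_n}^2=-(\Div u_n,\xi_n)\to0$, and $u_n\to0$ in $L^2(\Omega)^3$.
\end{proof}

\section{The perforated horn}\label{sec:perforated}

Let $\Omega$ be given by \eqref{eq:perforated} and suppose that $\eta(z)\to0$. Being continuous on $[1,\infty)$, the function $\eta$ is then bounded.

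\subsection{Step 1: coaxial fields}
For $a\in L^2(1,\infty)$ define
\[
Ra=\frac{a}{\sqrt{2\pi M}}\,\frac{\be_r}r,\qquad
Ta=\frac{a}{\sqrt{2\pi M}}\,\frac{\be_\theta}r,\qquad
Ua=a\sqrt{\frac M{2\pi}}\,\nabla q=Ra+Za,
\]
where $Za$ is the axial part of $Ua$. Since $\int_\delta^\rho dr/r=M$, the maps $R$ and $T$ are isometries of $L^2(1,\infty)$ into $L^2(\Omega)^3$. In the variable $s=1-q$ we have $r=\rho\,\e^{-sM}$ and $M\p_zq=sM'-\rho'/\rho$, whence
\[
M\int_\delta^\rho(\p_zq)^2\,r\,dr=\int_0^1(\rho'-s\rho M')^2\,\e^{-2sM}\,ds=\eta^2 .
\]
So $Za$ has norm $\eta(z)|a(z)|$ on the section at height $z$. It follows that
\begin{equation}\label{eq:Z}
\norm{Za}=\norm{\eta a},\qquad\norm{Z^*u}\le\norm{\eta u},
\end{equation}
and that $U$ is bounded.

If $u\in C_c^\infty(\Omega)^3$ has voltage $v$, then
\begin{equation}\label{eq:Rstar}
R^*u=\sqrt{2\pi/M}\;v,\qquad UR^*u=v\nabla q .
\end{equation}
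Gradients of test functions have zero voltage, so $R$ takes values in $\sH_0$. By \eqref{eq:gauge}, \eqref{eq:Rstar} and density, $|(u-UR^*u,f)|\le\norm{\curl u}\norm{\rho f}$ for all $u\in H_0(\curl,\Omega)$ and $f\in\sH_0$. Now take $f=u$, and note that $(UR^*u,u)=\norm{R^*u}^2+(R^*u,Z^*u)$. We obtain
\begin{equation}\label{eq:mass}
0\le\norm u^2-\norm{R^*u}^2\le\norm{\curl u}\,\norm{\rho u}+\norm u\,\norm{\eta u},\qquad u\in X_{N0}(\Omega).
\end{equation}

\subsection{Step 2: intertwining identities}

\begin{lemma}\label{lemma:first}
Let $u\in H_0(\curl,\Omega)$ and $a\in\dom(D)$. Then $R^*u\in\dom(D)$, $Ua\in H_0(\curl,\Omega)$, and
\[
DR^*u=T^*\curl u,\qquad\curl Ua=TDa .
\]
\end{lemma}

\begin{proof}
The operators $R,T,U$ are bounded and $D$, $\curl$ are closed, so we may assume that $u\in C_c^\infty(\Omega)^3$ and $a\in C_c^1(1,\infty)$. Since $Da=M^{-1/2}(M^{1/2}a)'$, the first identity is a restatement of \eqref{eq:faraday}, in view of \eqref{eq:Rstar}. For the second, put $h=a\sqrt{M/2\pi}$. In the sense of distributions,
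\[
\curl Ua=\curl(h\nabla q)=h'\,\be_z\times\nabla q=\frac{h'}{Mr}\,\be_\theta=TDa .
\]
To verify the boundary condition, choose $\psi_j\in C_c^\infty(0,1)$ with $0\le\psi_j\le1$ and $\psi_j\to1$ pointwise. The field $\psi_j(q)Ua$ has compact support in $\Omega$. Its curl is $\psi_j(q)TDa$, because $\psi_j(q)\nabla q$ is a gradient. It therefore lies in $H_0(\curl,\Omega)$, and it tends to $Ua$ in the graph norm by dominated convergence.
\end{proof}

\begin{lemma}\label{lemma:second}
Let $a\in\dom(H_V)$, $u\in\dom(\cM)$ and $\la\in\R$. Then $PUa\in\dom(\cM)$, $R^*u\in\dom(H_V)$, and
\begin{align}
(\cM-\la)PUa&=R(H_V-\la)a-\la PZa,\label{eq:up}\\
(H_V-\la)R^*u&=U^*(\cM-\la)u+\la Z^*u.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:P} and Lemma \ref{lemma:first}, for all $u\in X_{N0}(\Omega)$ and $a\in\dom(D)$,
\[
(\curl u,\curl PUa)=(T^*\curl u,Da)=(DR^*u,Da).
\]
If $a\in\dom(H_V)$, the right-hand side equals $(u,RH_Va)$ for every $u$. As $RH_Va\in\sH_0$, this means that $PUa\in\dom(\cM)$ and $\cM PUa=RH_Va$. If instead $u\in\dom(\cM)$, the left-hand side equals $(U^*\cM u,a)$ for every $a$, so $R^*u\in\dom(H_V)$ and $H_VR^*u=U^*\cM u$. The two formulae now follow from $U=R+Z$ and $PR=R$.
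\end{proof}

\subsection{Step 3: conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $(a_n)_n$ be a singular sequence for $H_V$ at $\la$. Then $\norm{Da_n}^2\to\la$, so $Za_n\to0$ by \eqref{eq:Z} and Lemma \ref{lemma:local}(ii). The fields $PUa_n=Ra_n+PZa_n$ thus tend weakly to zero, and their norms tend to $1$. By \eqref{eq:up} they form a singular sequence for $\cM$ at $\la$.

Conversely, let $(u_n)_n$ be a singular sequence for $\cM$ at $\la$. Then $\norm{\curl u_n}^2\to\la$, so $\rho u_n\to0$ and $\eta u_n\to0$ by Lemma \ref{lemma:local}(i). We have $R^*u_n\rightharpoonup0$, and \eqref{eq:mass} gives $\norm{R^*u_n}\to1$. By \eqref{eq:down} and \eqref{eq:Z}, $(R^*u_n)_n$ is a singular sequence for $H_V$ at $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
Since $M'=2pM$ and $2t\e^{-t}\le1$ for $t\ge0$, definition \eqref{eq:Mpeta} gives $\eta\le|\rho'|+\rho|p|$. In the present case $\rho=\e^{-z}$, $M=\e^{2\gamma z^\alpha}$ and $p=\gamma\alpha z^{\alpha-1}$. Hence $\eta\to0$, and $\sigma_e(\cM)=\sigma_e(H_V)$ by Theorem \ref{thm:general}. The potential
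\[
V(z)=\gamma^2\alpha^2z^{2\alpha-2}-\gamma\alpha(\alpha-1)z^{\alpha-2}
\]
tends to $0$ if $\alpha<1$, equals $\gamma^2$ if $\alpha=1$, and tends to $+\infty$ if $\alpha>1$. The result follows from (B).
\end{proof}

\end{document}
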